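\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[round]{natbib}

\newcommand{\mean}{\mathbb{E}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\states}{\mathcal{D}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\begin{document}

\title{Bernoulli factories for quantum states:\\ existence and the optimal linear factory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Suppose that a source hands out independent copies of an unknown $d$-dimensional quantum state $\rho$. A Bernoulli factory for a function $F$ consumes a random but finite number of copies and returns a system whose state is exactly $F(\rho)$. The classical problem is the case of diagonal $2\times2$ matrices. The linear factory $F(\rho)=C\rho-(C-1)I/d$ removes depolarizing noise. It is shown here that when $C\ge2$ and $F(\rho)\ge\epsilon I/d$, the optimal expected number of copies is $\Theta(C^2d^2/\epsilon)$. The same algorithm gives an estimator of a state $\rho\ge\epsilon I/d$ that is both unbiased and always a valid state, using the optimal $\Theta(d^2/\epsilon)$ copies.

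The existence problem is also solved, by a necessary and sufficient condition that holds for every set of inputs and every output function. It contains the theorem of Keane and O'Brien. It shows, for example, that for $\alpha>0$ the state $\rho^\alpha/\tr\rho^\alpha$ can be produced from every $\rho$ if and only if $\alpha\le1$.
\end{abstract}

\noindent{\bf MSC Classes:} 65C50, 81P45, 62L12

\section{Introduction}

The Bernoulli factory problem goes back to \citet{agt}, who needed to turn flips of a coin with unknown probability $p$ of heads into one flip with probability $Cp$. In general the target is exactly $f(p)$, and the number of flips consumed may be random. Two questions have driven the subject. Which functions are possible, and how many flips does the linear function need?

A coin is a diagonal $2\times2$ density matrix. This paper answers both questions for arbitrary density matrices. A \emph{state} is a positive semidefinite matrix of trace one, $\states_d$ is the set of $d\times d$ states, and matrices are compared in the positive semidefinite order.

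\begin{definition}
Let $S\subseteq\states_d$ and $F:S\to\states_m$. Consider an algorith that requests copies of $\rho$ one at a time, applies arbitrary quantum operations to these copies and to a workspace, and may at any point stop and hand over an $m$-dimensional system. The number $T$ of copies requested is its \emph{running time}. The algorithm is a \emph{Bernoulli factory} for $F$ if the following hold for every $\rho\in S$.
\begin{enumerate}
\item $T$ is finite with probability one.
\item The state of the output, averaged over all runs, is $F(\rho)$.
\end{enumerate}
\end{definition}

Only copies are counted, and no computability requirement is imposed. The unnormalized output on the event $T=n$ is the image of $\rho^{\otimes n}$ under a completely positive map $\Lambda_n$. Thus
\begin{equation}\label{EQN:series}
F(\rho)=\sum_{n\ge0}\Lambda_n(\rho^{\otimes n}),\qquad \prob(T=n)=\tr\Lambda_n(\rho^{\otimes n}).
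\end{equation}
The negative results below use nothing about a factory except \eqref{EQN:series}.

For coins, \citet{ko} settled existence. A nonconstant $f$ on a subset of $(0,1)$ has a factory exactly when it is continuous and $\min\{f,1-f\}\ge\min\{p,1-p\}^n$ for some $n$. \citet{pls} extended this to several coins. \citet{np} reduced analytic functions to the linear one, and \citet{hnp} related running time to smoothness.

\citet{h16} showed that the optimal cost of a $Cp$-coin, given $Cp\le1-\epsilon$, has order $C/\epsilon$. \citet{h17} improved the constant, brought the cost down to about $C$ for small means, and argued from the Cram\'er--Rao inequality that this is best possible. \citet{mendo} proved that bound for factories with exponential tails.

Quantum factories began with \citet{djr}, who characterized the coins that can be made from the pure qubit states $(\sqrt p,\sqrt{1-p})$. \citet{jzs} characterized the pure qubit states that can be made from the same inputs. I know of no characterization for mixed inputs or outputs, and of no bound on the running time that is sharp in the dimension.

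Non-physical maps have mostly been studied approximately, with a fixed number of copies. Examples are purification \citep{cem}, the universal NOT gate \citep{bhw}, and asymptotic conversion of mixed qubits \citep{km}. With a fixed number of copies, an estimator of $\rho$ cannot be both unbiased and always a state \citep{schwemmer}.

Three results are proved here.
\begin{enumerate}
\item The running time of the linear factory is determined up to an absolute constant, simultaneously in the gain, the dimension and the slack.
\item With a random number of copies, an estimator can be both unbiased and always a state, and its optimal cost is determined.
\item The functions that have a factory are characterized, with no assumption on $S$ or $F$.
\end{enumerate}
Throughout, $d\ge2$, $0<\epsilon<1$, and $c$ denotes a positive absolute constant that may change from line to line.

\begin{theorem}\label{THM:linear}
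Let $C\ge2$, $F(\rho)=C\rho-(C-1)I/d$ and $S=\{\rho:F(\rho)\ge\epsilon I/d\}$. There is a factory for $F$ with
\[
\sup_{\rho\in S}\mean[T]\le c\,C^2d^2/\epsilon,
\]
and every factory for $F$ has
\[
\sup_{\rho\in S}\mean[T]\ge C(C-1)(d-1)^2/\epsilon.
\]
\end{theorem}

No bounded $T$ can work, since \eqref{EQN:series} would then be a polynomial identity, valid also where $F$ is not positive. The lower bound holds for all $C>1$, but it is not matched here as $C$ tends to 1.

\begin{theorem}\label{THM:estimator}
Let $S=\{\rho:\rho\ge\epsilon I/d\}$. There is a sequential measurement with $\mean[T]\le cd^2/\epsilon$ that returns the classical description of a state $\hat\rho$ with $\mean[\hat\rho]=\rho$ for all $\rho\in S$. Hence every positive trace preserving linear map has a factory on $S$ with this running time. Every such measurement, and every factory for the transpose $\rho\mapsto\rho^{\mathsf T}$ on $S$, has $\sup_{S}\mean[T]\ge(d-1)^2/\epsilon$.
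\end{theorem}

The existence theorem needs some notation. Let $\hat S$ be the set of complex $d\times d$ matrices $A$ with $AA^*\in S$, and write $F(A)$ for $F(AA^*)$. A \emph{polynomial} is a polynomial in the entries of $A$, with no complex conjugates allowed. For a matrix $M\ge0$ and a vector $\xi$, put
\[
\|\xi\|_M^2=\inf\{t\ge0:\xi\xi^*\le tM\}.
\]
This is $\xi^*M^{-1}\xi$ on the range of $M$, and is infinite off the range.

\begin{theorem}\label{THM:exist}
A function $F:S\to\states_m$ has a factory if and only if for every $A_0\in\hat S$ and $y\in\CC^m$ there is a polynomial $v$ with values in $\CC^m$ such that
\begin{enumerate}
\item[(a)] $\|v(A)\|_{F(A)}$ is bounded on $\hat S$, and
\item[(b)] $\|F(A)y-v(A)\|_{F(A)}$ vanishes at $A_0$ and tends to $0$ as $A\to A_0$ in $\hat S$.
\end{enumerate}
\end{theorem}

Condition (a) plays the part of the polynomial bound of Keane and O'Brien. Condition (b) implies continuity, and asks for more where an eigenvalue of $F$ reaches zero. For functions of the spectrum the answer is short.

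\begin{corollary}\label{COR:spectral}
Let $\phi$ be continuous on $[0,1]$ and positive on $(0,1]$. Then $F(\rho)=\phi(\rho)/\tr\phi(\rho)$ has a factory on $\states_d$ if and only if $\inf_{x>0}\phi(x)/x>0$.
\end{corollary}

For a coin, a lower bound by any power of $x$ would be enough. For quantum states only the first power will do.

Section~\ref{SEC:smooth} gives an algorithm for smooth targets, and Section~\ref{SEC:linear} builds the linear factory from it. Section~\ref{SEC:lower} proves the lower bounds. Section~\ref{SEC:general} proves Theorem~\ref{THM:exist} and works out its special cases.

\section{The algorithm for smooth targets}\label{SEC:smooth}

The algorithms of this section and the next measure the copies, compute a random matrix, and prepare the output from that matrix. Write $\|\cdot\|$ for the operator norm, $|\cdot|$ for the Euclidean norm, and $\tau(M)=\tr(M)/d$. Let $|A\rangle\in\CC^d\otimes\CC^d$ be the vector formed by the entries of a matrix $A$.

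The first fact is the random purification channel of \citet{twz}. Its short proof, included for convenience, follows \citet{gml}.

\begin{fact}\label{FCT:purify}
For each $n$ there is a channel that turns $\rho^{\otimes n}$ into $n$ copies of the pure state $|\sqrt\rho\,U\rangle$, where $U$ is a single Haar distributed unitary.
\end{fact}

\begin{proof}
Let $R=\mean[(|U\rangle\langle U|)^{\otimes n}]$. By invariance of Haar measure, $R$ commutes with $B^{\otimes n}\otimes I$ for unitary $B$. A polynomial that vanishes on the unitary group is zero, so the same holds for every $B$. The partial trace of $R$ over the second factors is $I$, so $X\mapsto\sqrt R\,(X\otimes I)\sqrt R$ is a channel. It sends $\rho^{\otimes n}$ to $(\sqrt\rho^{\,\otimes n}\otimes I)R(\sqrt\rho^{\,\otimes n}\otimes I)$, which is the claimed state.
\end{proof}

Let $G$ be a $d\times d$ matrix of independent centered complex Gaussians of variance $1/d$. The next fact follows from Theorem 4.4.5 of \citet{vershynin}.

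\begin{fact}\label{FCT:gauss}
$\mean\|G\|^{16}\le c$, uniformly in $d$.
\end{fact}

Let $h$ be a smooth function of a complex $d\times d$ matrix $Y$, with scalar or Hermitian values and derivatives of polynomial growth. Call $h$ \emph{invariant} if $h(YU)=h(Y)$ for all unitary $U$. With $D^k$ denoting real derivatives, put
\[
\|h\|_k=\sup\{\|D^kh(Y)[B_1,\ldots,B_k]\|:Y\text{ arbitrary},\ \|B_i\|\le1\},
\]
\[
P_sh(Y)=\mean[h(Y+\sqrt s\,G)],\qquad Lh(Y)=\tfrac12\mean\big[D^2h(Y)[G,G]\big].
\]
Then $P_s$ is a heat semigroup with generator $L$. It preserves invariance and does not increase any $\|\cdot\|_k$. Fact~\ref{FCT:gauss} gives $\|L^2h\|_0\le c\|h\|_4$. Applying $P_s-1=\int_0^sP_rL\,dr$ twice gives
\begin{equation}\label{EQN:taylor}
\|(1-P_s)^2h\|_0\le cs^2\|h\|_4,\qquad\|P_sh-h-sLh\|_0\le cs^2\|h\|_4.
\end{equation}

The basic subroutine makes a noisy observation of $Y_\rho=\sqrt{d\rho}$. It applies the covariant measurement of \citet{hayashi} to a random purification, as in \citet{pstw}, but with a Poisson number of copies. Let $\gamma$ be the standard complex Gaussian law on $\CC^{d\times d}$. Recall that $\int(|z\rangle\langle z|)^{\otimes n}\gamma(dz)/n!$ is the projection onto the symmetric subspace.

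\begin{center}
\begin{tabular}{rl}
\toprule
\multicolumn{2}{l}{{\tt Observe}\quad{\em Input:} $s$}\\
\midrule
1)& $t\leftarrow d^2/s$, draw $n\leftarrow\textsf{Pois}(t)$\\
2)& Apply Fact~\ref{FCT:purify} to $n$ copies of $\rho$\\
3)& Measure with $(|z\rangle\langle z|)^{\otimes n}\gamma(dz)/n!$ to obtain $z$\\
4)& Return $Z\leftarrow\sqrt{d/t}\,z$\\
\bottomrule
\end{tabular}
\end{center}

\begin{lemma}\label{LEM:observe}
{\tt Observe} uses $d^2/s$ copies on average. Its output has the law of $(Y_\rho+\sqrt s\,G)U$, where $U$ is Haar and independent of $G$. In particular $\mean[h(Z)]=P_sh(Y_\rho)$ for invariant $h$.
\end{lemma}

\begin{proof}
Given $n$ and the purification $\psi=\sqrt\rho\,U$, the density of $z$ with respect to $\gamma$ is $|\langle z,\psi\rangle|^{2n}/n!$. Averaging over $n$ gives
\[
e^{-t}\sum_n\frac{t^n|\langle z,\psi\rangle|^{2n}}{(n!)^2}=\frac1{2\pi}\int_0^{2\pi}e^{-t}\big|\exp(\sqrt t\,e^{i\vartheta}\langle z,\psi\rangle)\big|^2\,d\vartheta.
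\]
This is the density of $\sqrt t\,e^{i\vartheta}\psi+\sqrt d\,G$ with a uniform phase $\vartheta$. Absorb the phase into $U$, rescale, and use the unitary invariance of $G$.
\end{proof}

\begin{definition}
Let $H\ge0$ be a matrix depending on $\rho$. An \emph{estimator for $H$ with bound $w$} is a measurement procedure that returns a classical matrix $M$ with $\mean[M]=H$, such that $M\ge0$ and $\tau(M)\le w$ always hold. The number $w$ may not depend on $\rho$. The \emph{cost} of the estimator is $w$ times its expected number of copies.
\end{definition}

\begin{lemma}\label{LEM:cost}
\begin{enumerate}
\item[(i)] If the matrices $H_i$ have estimators with bounds $w_i$, and $\sum w_i<\infty$, then $\sum H_i$ has an estimator whose cost is the sum of their costs.
\item[(ii)] An estimator for $H\ne0$ with cost $K$ yields a random state with mean $H/\tr H$, using $K/\tau(H)$ copies on average.
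\item[(iii)] If $h$ is invariant and $0\le h(Y)\le YY^*$ for all $Y$, then $P_sh(Y_\rho)$ has an estimator of cost $d^2/s+d^2+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), let $w=\sum w_i$, choose $i$ with probability $w_i/w$, and return $(w/w_i)M_i$.

For (ii), draw $M$ and accept it with probability $\tau(M)/w$, repeating until a draw is accepted. Return $M/\tr M$. One trial contributes $H/(dw)$ to the mean output, succeeds with probability $\tau(H)/w$, and uses $K/w$ copies on average. Wald's identity finishes the count.

For (iii), note that in {\tt Observe}, given $n$, the radius $|z|$ is independent of the direction $z/|z|$, and $|z|^2$ has the Gamma law with shape $n+d^2$. So the law of $(n,|z|)$ is known. Draw this pair in advance from its law biased by $|z|^2$, measure only the direction, and return $h(Z)\,\mean|z|^2/|z|^2$. All expectations here refer to the original law. Since $\tau(ZZ^*)=|z|^2/t$, the bound is $\mean|z|^2/t$. The cost is therefore $\mean[n|z|^2]/t=t+d^2+1$.
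\end{proof}

The next lemma writes a smooth function as a fast series of positive terms. Series of this kind are used for coins by \citet{np}, \citet{hnp} and \citet{kkls}. What matters here is that only operator norms enter, so the dimension appears only through the price of {\tt Observe}.

\begin{lemma}\label{LEM:smooth}
Let $H$ be invariant with $\|H-I\|_0\le1/4$ and $\|H\|_4\le\beta^2$, where $\beta>0$. Then $H(Y_\rho)$ has an estimator of cost at most $c\beta d^2$.
\end{lemma}

\begin{proof}
Let $r_k=2^{-k}r_0$, and put
\[
h_0=2H-P_{r_0}H,\qquad h_k=(2+P_{r_k})(1-P_{r_k})^2H\quad(k\ge1).
\]
Since $P_{r_{k-1}}=P_{r_k}^2$ and $x(2+x)(1-x)^2=(1-x^2)^2-(1-x)^2$, telescoping gives
\[
\sum_{i\le k}P_{r_i}h_i=H-(1-P_{r_k})^2H.
\]
By \eqref{EQN:taylor} the right side tends to $H$, and $\|h_k\|_0\le\delta_k:=c\beta^2r_k^2$ for $k\ge1$. Take $r_0$ to be a small constant times $1/\beta$, so that $\delta=\sum_{k\ge1}\delta_k\le1/4$. As $\|h_0-I\|_0\le3/4$, in the series
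\[
H=P_{r_0}(h_0-\delta I)+\sum_{k\ge1}P_{r_k}(h_k+\delta_kI)
\]
the first bracket lies between $0$ and $2I$, and the $k$th lies between $0$ and $2\delta_kI$. Estimate each term with one call to {\tt Observe}. By Lemma~\ref{LEM:cost}(i), the total cost is $2d^2/r_0+\sum_k2\delta_kd^2/r_k\le c\beta d^2$.
\end{proof}

\section{The linear algorithm}\label{SEC:linear}

Put $\theta=1-1/C\in[1/2,1)$, so that $F(\rho)=(C/d)(d\rho-\theta I)$. Let $\lambda=2^{-J}$ be the power of two with $\epsilon/(4C)<\lambda\le\epsilon/(2C)$. On $S$,
\[
d\rho-\theta I\ge2\lambda I,\qquad\tau(d\rho-\theta I)=1/C.
\]
By Lemma~\ref{LEM:cost}(ii), it is enough to estimate $d\rho-\theta I$ at cost $cd^2/\lambda$.

Locating all eigenvalues to within $\lambda$ takes order $d^2/\lambda^2$ copies, which is too many. The algorithm therefore splits the spectrum into dyadic windows. It makes the precise observations only for windows of small weight, and only in proportion to how many eigenvalues they hold.

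\subsection{Splitting the spectrum}

Two bounds for functions of singular values are needed.

\begin{lemma}\label{LEM:calculus}
Let $g$ be a smooth even function on $\mathbb R$ and $h(Y)=g(\sqrt{YY^*})$.
\begin{enumerate}
\item[(i)] If $g$ is supported on at most two intervals of length at most $c\ell$, and $|g^{(k)}|\le c\ell^{-k}$ for $k\le6$, then $\|h\|_k\le c\ell^{-k}$ for $k\le4$.
\item[(ii)] $\|Lh\|_0\le c\sup|g''|$.
\end{enumerate}
\end{lemma}

\begin{proof}
The matrix $h(Y)$ is the upper left block of $g(\mathcal Y)$, where $\mathcal Y=\left(\begin{smallmatrix}0&Y\\Y^*&0\end{smallmatrix}\right)$.

For (i), write $g(\mathcal Y)=\int\hat g(\xi)e^{i\xi\mathcal Y}d\xi$. Duhamel's formula bounds the $k$th derivative of $e^{i\xi\mathcal Y}$ by $|\xi|^k$. Integration by parts gives $|\hat g(\xi)|\le c\ell(1+\ell|\xi|)^{-6}$, and (i) follows.

For (ii), note that $Lh(VYU)=V\,Lh(Y)V^*$ for unitary $U$ and $V$. So assume that $Y$ is diagonal and nonnegative. Taking $V=U^*$ diagonal shows that $Lh(Y)$ is then diagonal.

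The eigenvectors of $\mathcal Y$ are $(e_i,\pm e_i)/\sqrt2$. Call its eigenvalues $a_l$, and build $\mathcal G$ from $G$ as $\mathcal Y$ was built from $Y$. In this eigenbasis, the divided difference formula \citep[Section V.3]{bhatia} says that $\frac12D^2g(\mathcal Y)[\mathcal G,\mathcal G]$ has entries
\[
\sum_lg[a_i,a_l,a_k]\,\mathcal G_{il}\mathcal G_{lk}.
\]
By Cauchy--Schwarz each has modulus at most $\frac12\sup|g''|\,\|G\|^2$. A diagonal entry of the upper left block is half the sum of four of them. Now take expectations.
\end{proof}

Fix a smooth nondecreasing function $\chi$ that is $0$ on $(-\infty,1/2]$ and $1$ on $[1,\infty)$. Let $\lambda_j=2^{-j}$. Define $\phi_0(u)=u\chi(u)$, and for $1\le j\le J$,
\[
\phi_j(u)=u\big(\chi(2^ju)-\chi(2^{j-1}u)\big),\qquad\mu_j(u)=\chi(2^{j+1}u)-\chi(2^{j-2}u).
\]
For $j\ge1$, the function $\phi_j$ is supported on $[\lambda_j/2,2\lambda_j]$, where $\mu_j=1$. Thus $0\le\phi_j\le2\lambda_j\mu_j$. By telescoping, $\sum_j\mu_j\le3$, and $\sum_{j=0}^J\phi_j(u)=u$ for $u\ge\lambda$. Put
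\[
\Phi_j(Y)=\phi_j\big(YY^*-(\theta+\lambda)I\big),\qquad m_j(Y)=\tau\big(\mu_j(YY^*-(\theta+\lambda)I)\big).
\]
These functions are invariant. They satisfy
\begin{equation}\label{EQN:mass}
\tau(\Phi_j)\le2\lambda_jm_j,\qquad0\le m_j\le1,\qquad\sum_{j=1}^Jm_j\le3,
\end{equation}
and for $\rho\in S$,
\begin{equation}\label{EQN:split}
d\rho-\theta I=\lambda I+\sum_{j=0}^J\Phi_j(Y_\rho).
\end{equation}

Since $\theta\ge1/2$, for $j\ge1$ the $j$th window corresponds to singular values in an interval of length at most $c\lambda_j$ inside $[1/2,2]$. Lemma~\ref{LEM:calculus}(i) therefore gives
\begin{equation}\label{EQN:derivs}
\|\Phi_j\|_k\le c\lambda_j^{1-k},\qquad\|m_j\|_k\le c\lambda_j^{-k}\qquad(j\ge1,\ k\le4).
\end{equation}
The same lemma applies with $\ell=1$ to $\Phi_0(Y)-YY^*+(\theta+\lambda)I$, so $\|\Phi_0\|_4\le c$.

Window $j$ will be observed at noise level
\[
s_j=\kappa\lambda\lambda_j,
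\]
where $\kappa\le1$ is an absolute constant to be chosen. Until it is chosen, the constants $c$ do not depend on $\kappa$. Each window has a bias of order $\kappa\lambda$. The next lemma shows that these biases do not accumulate.

\begin{lemma}\label{LEM:bias}
Let $\Delta=\sum_{j=0}^J(P_{s_j}\Phi_j-\Phi_j)$. Then $\|\Delta\|_0\le c\kappa\lambda$ and $\|\Delta\|_4\le c\lambda^{-3}$.
\end{lemma}

\begin{proof}
The second bound follows from $\|\Delta\|_4\le2\sum_j\|\Phi_j\|_4$. For the first, \eqref{EQN:taylor} gives
\[
\Big\|\Delta-\kappa\lambda\,L\Big(\sum_j\lambda_j\Phi_j\Big)\Big\|_0\le c\sum_js_j^2\lambda_j^{-3}\le c\kappa^2\lambda.
\]
Now $\sum_j\lambda_j\Phi_j(Y)=g(\sqrt{YY^*})$, where $g(a)=\sum_j\lambda_j\phi_j(a^2-\theta-\lambda)$. Each summand has second derivative bounded by $c$, and no point lies in more than three of their supports. Hence $|g''|\le c$, and Lemma~\ref{LEM:calculus}(ii) completes the proof.
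\end{proof}

\subsection{Estimating one window}

Estimating $P_{s_j}\Phi_j$ directly costs order $d^2/\lambda$ for each $j$, and this would lose a factor $J$. So for $j\ge1$ a cheaper observation is made first, to see how full the window is. Put
\[
b_j=\lambda/\lambda_j\le1,\qquad\eta_j=b_j^{1/8},\qquad s_j'=\kappa\lambda_j^2b_j^{1/2}\ge s_j,
\]
\[
\zeta_j(Z,Z')=\chi\big((m_j(Z)-m_j(Z'))/(2\eta_j)\big).
\]
Every fixed positive power of $b_j$ has a bounded sum over $j\le J$.

\begin{center}
\begin{tabular}{rl}
\toprule
\multicolumn{2}{l}{{\tt Window}\quad{\em Input:} $j$}\\
\midrule
1)& $Z'\leftarrow{\tt Observe}(s_j')$, $q\leftarrow(m_j(Z')+2\eta_j)/3$\\
2)& With probability $1-q$, return $0$\\
3)& $Z\leftarrow{\tt Observe}(s_j)$\\
4)& Return $q^{-1}(1-\zeta_j(Z,Z'))\,\Phi_j(Z)$\\
\bottomrule
\end{tabular}
\end{center}

\begin{lemma}\label{LEM:window}
{\tt Window}$(j)$ is an estimator for $(P_{s_j}\Phi_j-R_j)(Y_\rho)$ with bound $6\lambda_j$. Here $R_j$ is an invariant function with $\|R_j\|_0\le c\kappa\lambda b_j$ and $\|R_j\|_4\le c\lambda_j^{-3}$.
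\end{lemma}

\begin{proof}
A nonzero output requires $m_j(Z)<m_j(Z')+2\eta_j=3q$, so \eqref{EQN:mass} gives the bound $6\lambda_j$. By Lemma~\ref{LEM:observe} and invariance, the mean is as stated with
\[
R_j(Y)=\mean[\zeta_j(Z,Z')\Phi_j(Z)],\qquad Z=Y+\sqrt{s_j}\,G,\quad Z'=Y+\sqrt{s_j'}\,G',
\]
where $G'$ is an independent copy of $G$.

By \eqref{EQN:derivs} and the chain rule, the $k$th derivative in $Y$ of the integrand is at most $c\lambda_j(\lambda_j\eta_j)^{-k}$ for $k\le4$. The integrand and its derivatives vanish unless $m_j(Z)-m_j(Z')\ge\eta_j$, which forces $\|Z-Z'\|\ge c\lambda_j\eta_j$. This last event does not depend on $Y$. By Fact~\ref{FCT:gauss} and Markov's inequality, its probability is at most
\[
c\big(s_j'/(\lambda_j\eta_j)^2\big)^8\le c\kappa b_j^2.
\]
Hence $\|R_j\|_0\le c\kappa\lambda_jb_j^2=c\kappa\lambda b_j$ and $\|R_j\|_4\le c\lambda_j^{-3}b_j^{3/2}$.
\end{proof}

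\begin{lemma}\label{LEM:windowcost}
The costs of {\tt Window}$(1),\ldots,${\tt Window}$(J)$ sum to at most $cd^2/(\kappa\lambda)$.
\end{lemma}

\begin{proof}
The cost for index $j$ is
\[
6\lambda_j\Big(\frac{d^2}{s_j'}+\mean[q]\frac{d^2}{s_j}\Big)=\frac{6d^2}{\kappa\lambda}\big(b_j^{1/2}+\mean[q]\big).
\]
By \eqref{EQN:derivs},
\[
\mean[q]\le m_j(Y_\rho)+c\sqrt{s_j'}/\lambda_j+\eta_j\le m_j(Y_\rho)+cb_j^{1/8}.
\]
Sum over $j$ using \eqref{EQN:mass}.
\end{proof}

\subsection{The complete linear factory}

What the windows miss is the invariant function
\[
H=\lambda I-\Delta+\sum_{j=1}^JR_j.
\]
Indeed, for $\rho\in S$, equation \eqref{EQN:split} can be written
\begin{equation}\label{EQN:total}
d\rho-\theta I=\Big(P_{s_0}\Phi_0+\sum_{j=1}^J(P_{s_j}\Phi_j-R_j)+H\Big)(Y_\rho).
\end{equation}
Lemmas~\ref{LEM:bias} and~\ref{LEM:window} give $\|H-\lambda I\|_0\le c\kappa\lambda$ and $\|H\|_4\le c\lambda^{-3}$. Fix $\kappa$ so that the first of these is at most $\lambda/4$.

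Each term of \eqref{EQN:total} now has an estimator. For the first term use Lemma~\ref{LEM:cost}(iii), which applies because $0\le\Phi_0(Y)\le YY^*$. For the middle terms use {\tt Window}. For the last, apply Lemma~\ref{LEM:smooth} to $H/\lambda$ with $\beta=c\lambda^{-2}$, and multiply the result by $\lambda$. Combine these by Lemma~\ref{LEM:cost}(i) into one estimator, and let $w$ be its bound.

\begin{center}
\begin{tabular}{rl}
\toprule
\multicolumn{2}{l}{{\tt Linear\_State\_Factory}\quad{\em Input:} $C,\epsilon$}\\
\midrule
1)& Repeat\\
2)& \hspace*{1em}Draw $M$ from the combined estimator for \eqref{EQN:total}\\
3)& \hspace*{1em}Draw $B\leftarrow\textsf{Bern}(\tau(M)/w)$\\
4)& Until $B=1$\\
5)& $\hat\sigma\leftarrow M/\tr M$, and return a system prepared in state $\hat\sigma$\\
\bottomrule
\end{tabular}
\end{center}

\begin{lemma}\label{LEM:upper}
For $\rho\in S$, {\tt Linear\_State\_Factory} has $\mean[\hat\sigma]=F(\rho)$ and $\mean[T]\le cC^2d^2/\epsilon$.
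\end{lemma}

\begin{proof}
Each of the three parts of \eqref{EQN:total} costs at most $cd^2/\lambda$, by Lemmas~\ref{LEM:cost}(iii), \ref{LEM:windowcost} and~\ref{LEM:smooth}. Apply Lemma~\ref{LEM:cost}(ii), using $\tau(d\rho-\theta I)=1/C$ and $1/\lambda<4C/\epsilon$.
\end{proof}

This is the upper bound of Theorem~\ref{THM:linear}. For Theorem~\ref{THM:estimator}, pass each copy through the channel $\rho\mapsto\rho/2+I/(2d)$ and run the algorithm with $C=2$. The classical matrix $\hat\sigma$ is then a state with mean $\rho$. To implement a positive trace preserving map, apply it to $\hat\sigma$ before preparing the output.

Other linear maps, such as the inverse of an invertible noise channel, reduce to the same algorithm. Let $\mathcal L$ be a linear map into $m\times m$ matrices that preserves traces and Hermitian matrices. For large enough $C\ge2$, the map $\rho\mapsto\mathcal L(\rho)/C+(1-1/C)I/m$ is a channel, the structural physical approximation of \citet{he}. Applying it to each copy gives a factory for $\mathcal L$ on $\{\rho:\mathcal L(\rho)\ge\epsilon I/m\}$, with $\mean[T]\le cC^2m^2/\epsilon$.

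\section{Lower bound}\label{SEC:lower}

The bound of \citet{h17} and \citet{mendo} treats the output as an estimate of one parameter. The bound here moves $\rho$ in $d-1$ directions at once and tests each direction against a different output vector, which produces the factor $d^2$. It is related to the right logarithmic derivative bound used by \citet{marvian}. \citet{oym} also obtained a bound of order $d^2$ by differentiating an exact transformation, in their case the inversion of a unitary.

Write $\rho=AA^*$. If $K$ is a Kraus operator of $\Lambda_n$, then $K\rho^{\otimes n}K^*$ is the sum of $vv^*$ over the columns $v$ of $KA^{\otimes n}$. So \eqref{EQN:series} becomes
\begin{equation}\label{EQN:squares}
F(A)=\sum_kv_k(A)v_k(A)^*,\qquad\mean[T]=\sum_kn_k|v_k(A)|^2\qquad(A\in\hat S),
\end{equation}
where $v_k$ is a homogeneous polynomial of degree $n_k$.

Let $A_0A_0^*$ be an interior point of $S$ near which $F$ is smooth. Let $B_1,\ldots,B_r$ be orthonormal matrices orthogonal to $A_0$. For $z\in\CC^r$ put $A(z)=A_0+\sum z_aB_a$ and $N=1+|z|^2$, and regard $F(A(z)/\sqrt N)$ as a function of $z$. Write $\partial_a$ and $\bar\partial_a$ for the derivatives in $z_a$ and $\bar z_a$.

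\begin{lemma}\label{LEM:CR}
Suppose that $F$ has a factory with $\sup_S\mean[T]=T^*$. Let $y_1,\ldots,y_r\in\CC^m$ be orthonormal and let $y_0\in\CC^m$. Then at $z=0$,
\[
\mathcal QF:=y_0^*Fy_0+2\operatorname{Re}\sum_ay_a^*(\partial_aF)y_0+\sum_{a,b}y_a^*(\partial_a\bar\partial_bF)y_b\ge-T^*.
\]
\end{lemma}

\begin{proof}
One term of \eqref{EQN:squares} has the form $g=N^{-n}vv^*$, with $v$ holomorphic in $z$. Put $\nabla_av=\partial_av-n\bar z_av/N$ and $\omega_{ab}=\delta_{ab}/N-\bar z_az_b/N^2$. Then
\[
\partial_ag=N^{-n}(\nabla_av)v^*,\qquad\partial_a\bar\partial_bg=N^{-n}\big((\nabla_av)(\nabla_bv)^*-n\omega_{ab}vv^*\big).
\]
Consequently
\[
N^n\mathcal Qg=\Big|y_0^*v+\sum_ay_a^*\nabla_av\Big|^2-n\sum_{a,b}\omega_{ab}(y_a^*v)\overline{(y_b^*v)}\ge-n|v|^2,
\]
because $\omega\le I$ and $y_1,\ldots,y_r$ are orthonormal.

Every partial sum $F_K$ of \eqref{EQN:squares} therefore has $\mathcal QF_K\ge-T^*$ on a fixed neighborhood of $0$. There $F_K\to F$ boundedly. Since $\mathcal Q$ has constant coefficients, $\mathcal QF\ge-T^*$ in the sense of distributions. As $F$ is smooth, the inequality holds pointwise.
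\end{proof}

\begin{proof}[Proof of the lower bounds in Theorems~\ref{THM:linear} and~\ref{THM:estimator}]
Take $\rho=\diag(p_1,\ldots,p_d)$ in the interior of $S$, with $p_1=\cdots=p_{d-1}$. Let $A_0=\sqrt\rho$, $r=d-1$, $y_a=e_a$, and $y_0=-te_d$ with $t$ real.

For $F(\rho)=C\rho-(C-1)I/d$, choose $B_a=e_ae_d^*$. At $z=0$,
\[
\partial_aF=C\sqrt{p_d}\,e_ae_d^*,\qquad\partial_a\bar\partial_bF=C(e_ae_b^*-\delta_{ab}\rho).
\]
With $f=Cp_d-(C-1)/d$, Lemma~\ref{LEM:CR} gives
\[
T^*\ge2tC(d-1)\sqrt{p_d}-t^2f-C(d-1)^2+C(1-p_d).
\]
Drop the last term and maximize over $t$ to get
\[
T^*\ge C(d-1)^2\Big(\frac{Cp_d}{f}-1\Big)=\frac{C(C-1)(d-1)^2}{df}.
\]
Now let $f$ decrease to $\epsilon/d$.

For $F(\rho)=\rho^{\mathsf T}$, choose $B_a=e_de_a^*$. At $z=0$,
\[
\partial_aF=\sqrt{p_a}\,e_ae_d^*,\qquad\partial_a\bar\partial_bF=\delta_{ab}(e_de_d^*-\rho).
\]
Hence $T^*\ge2t\sum_{a<d}\sqrt{p_a}-t^2p_d$, and the best $t$ gives $T^*\ge(d-1)(1-p_d)/p_d$. Letting $p_d$ decrease to $\epsilon/d$ gives $T^*\ge(d-1)(d-\epsilon)/\epsilon\ge(d-1)^2/\epsilon$.

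Finally, an unbiased state valued estimator gives a factory for the transpose by preparing $\hat\rho^{\mathsf T}$, so it obeys the same bound.
\end{proof}

\section{General Bernoulli factories}\label{SEC:general}

Call $F$ \emph{admissible} if it satisfies the condition of Theorem~\ref{THM:exist}. The following properties are immediate from the formula $\|\xi\|_M=\sup\{|y^*\xi|:y^*My\le1\}$.

\begin{fact}\label{FCT:norm}
The function $\|\cdot\|_M$ is a norm, possibly infinite, that decreases as $M$ increases. It satisfies $\|My\|_M^2=y^*My$. If $M\le I$, then $\|\xi\|_M\ge|\xi|$. If $M\ge\sum v_kv_k^*$, then $\|\sum c_kv_k\|_M^2\le\sum|c_k|^2$.
\end{fact}

In particular, (b) shows that an admissible function is continuous.

\subsection{Necessity}

\begin{lemma}\label{LEM:necessary}
A function with a factory is admissible.
\end{lemma}

\begin{proof}
Let $F_K$ be the partial sums of \eqref{EQN:squares}, so that
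\[
0\le F-F_K\le(1-\tr F_K)I.
\]
Fix $A_0$ and $y$. For a vector valued function $u$ on $\hat S$, let $\mathcal N(u)$ be the upper limit of $\|u(A)\|_{F(A)}$ as $A\to A_0$, with $A=A_0$ allowed. This is a seminorm on the functions that satisfy (a), and $Fy$ is such a function.

Put $c_k(A)=v_k(A)^*y$, so that $Fy=\sum c_kv_k$. The polynomial $u_K=\sum_{k\le K}c_k(A_0)v_k$ satisfies (a). By Fact~\ref{FCT:norm},
\[
\|Fy-u_K\|_F^2\le\sum_{k\le K}|c_k(A)-c_k(A_0)|^2+|y|^2(1-\tr F_K(A)).
\]
Thus $\mathcal N(Fy-u_K)^2\le|y|^2(1-\tr F_K(A_0))$, which tends to $0$ as $K\to\infty$.

The polynomials satisfying (a) form a module over the ring of scalar polynomials, since $\hat S$ is bounded. By Hilbert's basis theorem this module has finitely many generators $w_i$. Any element $\sum g_iw_i$ is at $\mathcal N$-distance zero from $\sum g_i(A_0)w_i$. So $Fy$ is at distance zero from the complex span of the $w_i$. That span has finite dimension, so the distance is attained at some $v$. This $v$ satisfies (a) and (b).
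\end{proof}

\subsection{Sufficiency}

The outer structure of the algorithm is that of \citet{ko}: peel off a fixed fraction of $F$ and recurse on what is left. The work lies in finding a piece to peel off.

\begin{lemma}\label{LEM:peel}
If $F$ is admissible, then some $\Gamma:S\to\states_m$ has a factory and satisfies $\Gamma\le(2m+1)F$.
\end{lemma}

\begin{proof}
Fix $A_0\in\hat S$. Let $y$ be a unit eigenvector of $F(A_0)$ with eigenvalue $p\ge1/m$, and let $v$ satisfy (a) and (b).

The polynomial $v$ may be taken homogeneous. Its homogeneous parts $v_j$ are averages of $e^{-ijt}v(e^{it}A)$ over $t$, so they satisfy (a). With $n=\deg v$, the homogeneous polynomial $\sum_j(\tr A_0^*A)^{n-j}v_j$ then satisfies (a) and (b).

As $A\to A_0$, condition (b) gives $|v|^2\to p^2$ and $\|v\|_F^2\to p$. So there is an open subset $O$ of the unit sphere, containing $A_0$ and invariant under phases, such that on $O\cap\hat S$ the norm $|v|$ is bounded away from zero and $vv^*\le2m|v|^2F$. These properties survive rescaling. Rescale so that $v(A)=W|A\rangle^{\otimes n}$ for a linear map $W$ with $\|W\|\le1$.

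Using $W$ as a Kraus operator on $n$ copies of $|A\rangle$ succeeds with probability $|v(A)|^2$, and has unnormalized output $vv^*$. Make up to $\ell$ attempts, stopping at the first success. The unnormalized output $E(A)$ is a multiple of $vv^*$, by a factor of at most $\ell$. For large $\ell$ and some $K\ge1$,
\begin{equation}\label{EQN:local}
\tr E\ge\tfrac12\ \text{ and }\ E\le2m(\tr E)F\ \text{ on }O\cap\hat S,\qquad E\le KF\ \text{ on }\hat S.
\end{equation}

Countably many of the sets $O$ cover $\hat S$. Call them $O_i$, with operations $E_i$ and constants $K_i$. Measure distance between unit vectors up to a phase, and consider the following procedure.

\begin{center}
\begin{tabular}{rl}
\toprule
\multicolumn{2}{l}{{\tt Round}\quad{\em Input:} $k$}\\
\midrule
1)& Apply Fact~\ref{FCT:purify} to a batch, getting copies of $|A\rangle$ with $A=\sqrt\rho\,U$\\
2)& Use part of the batch to find $\hat A$ within $1/k$ of $A$,\\
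  & \hspace*{1em}with error probability at most $2^{-k}/\max_{i\le k}K_i$\\
3)& Find the least $i\le k$ such that $O_i$ contains the closed ball\\
  & \hspace*{1em}of radius $1/k$ about $\hat A$, and fail if there is none\\
4)& Run $E_i$ on the rest of the batch\\
\bottomrule
\end{tabular}
\end{center}

Line 2 is ordinary tomography, so a batch size depending only on $k$ suffices. Let $H_k(A)$ be the unnormalized output given $A$. An index with $A\notin O_i$ is chosen only after an error in line 2. So \eqref{EQN:local} gives
\[
H_k(A)\le\big(2m\tr H_k(A)+2^{-k}\big)F(\rho).
\]

For fixed $A$ and large $k$, the closed ball of radius $2/k$ about $A$ lies in some $O_i$ with $i\le k$. Then, barring an error, line 3 selects a set that contains $A$. Hence $\liminf_k\tr H_k(A)\ge1/2$. By Fatou's lemma the same holds after averaging over $U$.

Run rounds $1,2,\ldots$ on fresh batches until one succeeds, which happens with probability one. If $\pi_k$ is the probability of reaching round $k$, the output is $\Gamma=\sum_k\pi_k\mean[H_k(\sqrt\rho\,U)]$. Since $\tr\Gamma=1$, summing the last display gives $\Gamma\le(2m+1)F$.
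\end{proof}

\begin{proof}[Proof of Theorem~\ref{THM:exist}]
Lemma~\ref{LEM:necessary} is one direction. For the other, let $F$ be admissible, take $\Gamma$ from Lemma~\ref{LEM:peel}, and put
\[
a=\frac1{4m+2},\qquad F'=\frac{F-a\Gamma}{1-a}.
\]
Then $F'$ is state valued and $F'\ge F/2$.

The function $\Gamma$ is admissible by Lemma~\ref{LEM:necessary}. Given $A_0$ and $y$, let $v$ and $u$ be the polynomials for $F$ and $\Gamma$. Since
\[
\|\cdot\|_{F'}\le\sqrt2\,\|\cdot\|_F\le\sqrt{4m+2}\,\|\cdot\|_\Gamma,
\]
the polynomial $(v-au)/(1-a)$ satisfies (a) and (b) for $F'$. So $F'$ is admissible.

Iterating gives $F=\sum_{k\ge0}a(1-a)^k\Gamma_k$, where every $\Gamma_k$ has a factory. Draw $k$ with probability $a(1-a)^k$ and run the factory for $\Gamma_k$.
\end{proof}

\subsection{Special cases}

\begin{corollary}\label{COR:cases}
\begin{enumerate}
\item[(i)] If $F\ge\delta I$ for some $\delta>0$, then $F$ has a factory if and only if it is continuous.
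\item[(ii)] If every $F(\rho)$ is pure, then $F$ has a factory if and only if for each $A_0\in\hat S$ there is a polynomial $v$ with $v(A_0)\ne0$ that lies in the range of $F$ throughout $\hat S$.
\item[(iii)] An $f(\rho)$-coin can be made if and only if $f$ is continuous and the following holds for both $h=f$ and $h=1-f$. There are finitely many polynomials $g_i$ with $\sum|g_i|^2\le h$ on $\hat S$, which have no common zero in $\hat S$ where $h>0$.
\end{enumerate}
\end{corollary}

\begin{proof}
In (i), take $v$ constant. In (ii), $\|\cdot\|_F$ is the Euclidean norm on the range of $F$, so (a) says that $v$ lies in that range. Given such a $v$ with $v(A_0)\ne0$, we have $F=vv^*/|v|^2$ near $A_0$, and a multiple of $v$ satisfies (b).

In (iii), $F=\diag(f,1-f)$, and by linearity it suffices to consider $y=e_1$ and $y=e_2$. For $y=e_1$ one may take $v=ge_1$. The conditions then say that $f$ is continuous at $A_0$ and that, if $f(A_0)>0$, some $g$ with $g(A_0)\ne0$ has $|g|^2$ at most a constant times $f$. Polynomials with such a bound form an ideal. Take the $g_i$ to be small multiples of its generators. The case $y=e_2$ is the same.
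\end{proof}

For $\rho=\diag(p,1-p)$, the average of $|g(\sqrt\rho\,U)|^2$ over $U$ is a polynomial in $p$ and $1-p$ with nonnegative coefficients. In the other direction, $g=(\det A)^n$ has $|g|^2=p^n(1-p)^n$. So on subsets of $(0,1)$, part (iii) is the theorem of \citet{ko}. Parts (iii) and (ii) extend the results of \citet{djr} and \citet{jzs} to arbitrary inputs.

For outputs of varying rank, continuity and a lower bound are not enough. On pure qubit states, let $F(\rho)=(\rho^{\mathsf T}+\diag\rho)/2$. This lies between $\frac12\diag\rho$ and $\frac32\diag\rho$, and one copy suffices to produce $\diag\rho$. Now take $A_z=(e_1+ze_2)e_1^*/\sqrt{1+|z|^2}$ and $y=e_1$. Condition (b) at $z=0$ would force the second coordinate of $v(A_z)$ to be $\bar z/2+o(|z|)$. For a polynomial it is $\alpha+\beta z+O(|z|^2)$, so $F$ has no factory.

\begin{proof}[Proof of Corollary~\ref{COR:spectral}]
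Suppose that $\inf\phi(x)/x>0$. If $\phi(0)>0$, use Corollary~\ref{COR:cases}(i). Otherwise $F(A)$ and $A$ have the same range. Given $A_0$ and $y$, choose $\xi$ in the range of $A_0^*$ with $A_0\xi=F(A_0)y$, and put $v(A)=A\xi$. Let $\omega(x)=x/\phi(x)$ for $x>0$ and $\omega(0)=0$. Then
\[
\|v(A)\|_{F(A)}^2=\tr\phi(AA^*)\;\xi^*\omega(A^*A)\xi.
\]
This is bounded, which is (a).

It is also continuous at $A_0$. Indeed, $\omega$ is bounded and continuous away from $0$, and the spectral measure of $A^*A$ at $\xi$ converges weakly to a measure with no atom at $0$. Therefore
\[
\|Fy-v\|_F^2=y^*Fy-2\operatorname{Re}y^*v+\|v\|_F^2
\]
is continuous at $A_0$, where it vanishes. This is (b).

Conversely, suppose that $\phi(x)/x\to0$ along a sequence, which must tend to $0$. Then $\phi(0)=0$, so $F$ fixes every pure state. Suppose that a factory exists, and let $K$ be a Kraus operator of $\Lambda_n$. Let $w_j$ be the tensor with $e_2$ in place $j$ and $e_1$ in the other places. Taking $\rho=(1-x)e_1e_1^*+xe_2e_2^*$ gives
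\[
x(1-x)^{n-1}|e_2^*Kw_j|^2\le\phi(x)/\tr\phi(\rho),
\]
and so $e_2^*Kw_j=0$ for all $j$.

Also, $K(e_1+ze_2)^{\otimes n}$ is a multiple of $e_1+ze_2$ for every $z$. Comparing terms of first order in $z$ gives $e_1^*Ke_1^{\otimes n}=\sum_je_2^*Kw_j=0$, and hence $Ke_1^{\otimes n}=0$. This holds for every $n$ and $K$, so the algorithm never stops on the input $e_1e_1^*$, a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem[Asmussen et~al.(1992)]{agt} S.~Asmussen, P.~W. Glynn and H.~Thorisson. Stationarity detection in the initial transient problem. \emph{ACM Trans. Model. Comput. Simul.} 2:130--157, 1992.

\bibitem[Bhatia(1997)]{bhatia} R.~Bhatia. \emph{Matrix Analysis}. Springer, 1997.

\bibitem[Bu\v{z}ek et~al.(1999)]{bhw} V.~Bu\v{z}ek, M.~Hillery and R.~F. Werner. Optimal manipulations with qubits: universal-NOT gate. \emph{Phys. Rev. A} 60:R2626, 1999.

\bibitem[Cirac et~al.(1999)]{cem} J.~I. Cirac, A.~K. Ekert and C.~Macchiavello. Optimal purification of single qubits. \emph{Phys. Rev. Lett.} 82:4344, 1999.

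\bibitem[Dale et~al.(2015)]{djr} H.~Dale, D.~Jennings and T.~Rudolph. Provable quantum advantage in randomness processing. \emph{Nat. Commun.} 6:8203, 2015.

\bibitem[Girardi et~al.(2025)]{gml} F.~Girardi, F.~A. Mele and L.~Lami. Random purification channel made simple. Preprint, 2025.

\bibitem[Hayashi(1998)]{hayashi} M.~Hayashi. Asymptotic estimation theory for a finite-dimensional pure state model. \emph{J. Phys. A} 31:4633--4655, 1998.

\bibitem[Holtz et~al.(2011)]{hnp} O.~Holtz, F.~Nazarov and Y.~Peres. New coins from old, smoothly. \emph{Constr. Approx.} 33:331--363, 2011.

\bibitem[Horodecki and Ekert(2002)]{he} P.~Horodecki and A.~Ekert. Method for direct detection of quantum entanglement. \emph{Phys. Rev. Lett.} 89:127902, 2002.

\bibitem[Huber(2016)]{h16} M.~Huber. Nearly optimal Bernoulli factories for linear functions. \emph{Combin. Probab. Comput.} 25:577--591, 2016.

\bibitem[Huber(2017)]{h17} M.~Huber. Optimal linear Bernoulli factories for small mean problems. \emph{Methodol. Comput. Appl. Probab.} 19:631--645, 2017.

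\bibitem[Jiang et~al.(2018)]{jzs} J.~Jiang, J.~Zhang and X.~Sun. Quantum-to-quantum Bernoulli factory problem. \emph{Phys. Rev. A} 97:032303, 2018.

\bibitem[Kazi and Marvian(2026)]{km} S.~Kazi and I.~Marvian. Optimal linear-rate conversion of unknown mixed qubit states via SWAP tests. arXiv:2609.17311, 2026.

\bibitem[Keane and O'Brien(1994)]{ko} M.~S. Keane and G.~L. O'Brien. A Bernoulli factory. \emph{ACM Trans. Model. Comput. Simul.} 4:213--219, 1994.

\bibitem[Koskela et~al.(2025)]{kkls} J.~Koskela, T.~Karvonen, K.~{\L}atuszy\'nski and D.~Span\`o. A debiased Bernoulli factory and unbiased estimation of a probability. arXiv:2510.01941, 2025.

\bibitem[Marvian(2020)]{marvian} I.~Marvian. Coherence distillation machines are impossible in quantum thermodynamics. \emph{Nat. Commun.} 11:25, 2020.

\bibitem[Mendo(2019)]{mendo} L.~Mendo. An asymptotically optimal Bernoulli factory for certain functions that can be expressed as power series. \emph{Stochastic Process. Appl.} 129:4366--4384, 2019.

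\bibitem[Nacu and Peres(2005)]{np} \c{S}.~Nacu and Y.~Peres. Fast simulation of new coins from old. \emph{Ann. Appl. Probab.} 15:93--115, 2005.

\bibitem[Odake et~al.(2024)]{oym} T.~Odake, S.~Yoshida and M.~Murao. Analytical lower bound on query complexity for transformations of unknown unitary operations. Preprint, 2024.

\bibitem[Paes Leme and Schneider(2022)]{pls} R.~Paes Leme and J.~Schneider. Multiparameter Bernoulli factories. arXiv:2202.07216, 2022.

\bibitem[Pelecanos et~al.(2025)]{pstw} A.~Pelecanos, J.~Spilecki, E.~Tang and J.~Wright. Mixed state tomography reduces to pure state tomography. arXiv:2511.15806, 2025.

\bibitem[Schwemmer et~al.(2015)]{schwemmer} C.~Schwemmer et al. Systematic errors in current quantum state tomography tools. \emph{Phys. Rev. Lett.} 114:080403, 2015.

\bibitem[Tang et~al.(2025)]{twz} E.~Tang, J.~Wright and M.~Zhandry. Conjugate queries can help. Preprint, 2025.

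\bibitem[Vershynin(2018)]{vershynin} R.~Vershynin. \emph{High-Dimensional Probability}. Cambridge University Press, 2018.

\end{thebibliography}

\end{document}
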